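\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fQ}{\mathbb{F}_Q}
\newcommand{\fQQ}{\mathbb{F}_{Q^2}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Classification of a family of linear MRD codes]{On the classification of a family of linear MRD codes with parameters $[n\times n,2n,n-1]_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

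\subjclass[2020]{11T06, 11T71, 14G50}
\keywords{MRD codes, linearized polynomials, finite upper half planes, elliptic curves}

\begin{document}

\begin{abstract}
We study the rank metric codes $\langle x,\,x^{q^s}+\delta x^{q^{n/2+s}}\rangle_{\fqn}$, $\delta\neq0$, of Csajb\'ok, Marino, Polverino and Zanella. For $n\geq8$, the known classifications of the maximum rank distance (MRD) codes of this shape need either $q$ large or $s$ small. We remove both restrictions: for every prime power $q$, every even $n\geq8$ and every $s$, the code is MRD if and only if $n=8$, $q$ is odd and $\delta^{1+q^4}=-1$. This completes the classification for the whole family and solves the three open problems of Timpanella and Zini. We also estimate the number of codewords of minimum rank, and we classify the $[n\times n,2n,n-1]_q$ MRD codes, $n\geq8$, whose left and right idealisers have orders $q^n$ and $q^{n/2}$. The proofs use the spectra of finite upper half plane graphs when $n\geq10$, and a curve of genus at most one when $n=8$.
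\end{abstract}

\maketitle

\section{Introduction}

An \emph{$\fq$-linear rank metric code} with parameters $[n\times n,k,d]_q$ is a $k$-dimensional subspace of $\fq^{n\times n}$ in which the least rank of a non-zero matrix is $d$. Delsarte \cite{Delsarte} proved that $k\leq n(n-d+1)$, and the codes attaining this bound are called \emph{maximum rank distance} (MRD). As usual, we replace $\fq^{n\times n}$ by the isomorphic algebra $\cL_{n,q}$ of $q$-polynomials over $\fqn$ modulo $x^{q^n}-x$.

Since the work of Sheekey \cite{Sheekey}, much attention has gone to the codes $\langle x,f(x)\rangle_{\fqn}$. Such a code is MRD exactly when $f$ is \emph{scattered}, that is, when $\dim_{\fq}\ker(f(x)-\lambda x)\leq1$ for all $\lambda\in\fqn$. This paper is about the family
\[
\cC_{\delta,s}:=\langle x,f_{\delta,s}(x)\rangle_{\fqn},\qquad f_{\delta,s}(x):=x^{q^s}+\delta x^{q^{m+s}},
\]
where $n=2m$, $\delta\in\fqn^*$, and $s\in\{1,\ldots,n-1\}$ is coprime with $m$. It is due to Csajb\'ok, Marino, Polverino and Zanella \cite{CMPZ}. The coprimality is no restriction: without it, all codewords are linear over a proper extension of $\fq$ and the code is not MRD.

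The MRD codes $\cC_{\delta,s}$ are known for $n\leq6$; see \cite{Sheekey} for $n=4$ and \cite{BCM,PZ} for $n=6$. For $n\geq8$ the following results are available.
\begin{itemize}
\item If $n=8$, $q$ is odd and $\delta^{1+q^4}=-1$, then $\cC_{\delta,s}$ is MRD \cite[Theorem 7.2]{CMPZ}. Computations show that there are no other examples with $n=8$ and $q\leq11$ \cite[Remark 7.4]{CMPZ}.
\item Polverino, Zini and Zullo \cite[Theorem 4.5]{PZZ} proved that $\cC_{\delta,s}$ is not MRD when $n\geq8s+2$ (or $n\geq 8s+4$, in some cases with $q\leq3$). The case $n=8$ is the subject of their Conjecture 4.6.
\item Timpanella and Zini \cite[Theorem 1.1]{TZ} proved that the condition $\delta^{1+q^4}=-1$ is necessary when $n=8$ and $q\geq1039891$ is odd.
\item Bartoli, Ghiandoni, Giannoni and Marino \cite{BGGM} studied arbitrary scattered binomials. They obtained classifications for $q$ large enough, when $n$ is prime or $n\leq8$.
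\end{itemize}
Three problems are left open in \cite[Section 6]{TZ}: $n\geq10$ with $s$ large, $n=8$ with $q<1039891$ odd, and $n=8$ with $q$ even. Our main result solves all of them.

\begin{theorem}\label{th:main}
Let $q$ be any prime power, $n=2m\geq8$, $s$ be coprime with $m$, and $\delta\in\fqn^*$. Then $\cC_{\delta,s}\subseteq\cL_{n,q}$ is MRD if and only if
\[
n=8,\qquad q\mbox{ is odd},\qquad \delta^{1+q^4}=-1.
\]
In every other case with $\delta^{1+q^m}\neq1$, the code has $(q^n-1)\frac{q^m-1}{q-1}\,\omega$ codewords of rank $n-2$, where $\omega>0$ satisfies
\[
|\omega-(q+1)|\leq2\sqrt q\quad\mbox{if }n=8,\qquad
\left|(q^3-q)\,\omega-(q^m+1)\right|<q^{\frac{m+5}{2}}\quad\mbox{if }n\geq10.
\]
\end{theorem}

It is also shown in \cite{TZ} that the MRD codes $\cC_{\delta,s}\subseteq\cL_{8,q}$ have idealisers isomorphic to $\mathbb{F}_{q^8}$ and $\mathbb{F}_{q^4}$, and that they are inequivalent to the other codes known at the time. Theorem \ref{th:main} implies that these invariants characterize them.

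\begin{theorem}\label{th:ideal}
Let $q$ be any prime power and $n\geq8$ be even. An $\fq$-linear $[n\times n,2n,n-1]_q$ code with left idealiser of order $q^n$ and right idealiser of order $q^{n/2}$ exists if and only if $n=8$ and $q$ is odd. In that case it is unique up to equivalence.
\end{theorem}

We start from a criterion of \cite{PZZ}, which we read as a statement on cross-ratios: $\cC_{\delta,s}$ fails to be MRD when $\delta^{1+q^m}$ is the cross-ratio of $z,z^{q^m},z^{q^s},z^{q^{m+s}}$ for some $z\in\fqn\setminus\mathbb{F}_{q^m}$. In \cite{PZZ} this condition leads to a curve whose genus grows with $s$, and in \cite{TZ} to a threefold of degree $16$. We use instead the projective invariance of the cross-ratio.

For $n\geq10$, the number of solutions $z$ is the trace of an adjacency matrix of a finite upper half plane graph \cite{Terras}, multiplied by the permutation matrix of $z\mapsto z^{q^s}$. Whatever $s$ is, only $q$ irreducible representations of $\PGL(2,q^m)$ contribute to this trace. The Ramanujan property of the graph then shows that the trace is positive. Twisted traces of this kind go back to Shintani \cite{Shintani}, although we only need the orthogonality relations.

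For $n=8$ we treat the conjugates of $z$ as independent unknowns, in the spirit of \cite{TZ}, and then divide by the action of $\PGL_2$. The quotient is a curve of genus at most one, as in Darboux's study of quadrilaterals with prescribed sides \cite{Darboux}. None of its Frobenius-fixed points is degenerate, so no lower bound on $q$ is needed. Both arguments work in every characteristic and involve no machine computation.

Section \ref{sec:prelim} collects the tools and reduces the MRD property to a counting problem. Theorem \ref{th:main} is proved in Section \ref{sec:MRD} and Theorem \ref{th:ideal} in Section \ref{sec:equiv}. Two lemmas used in Section \ref{sec:MRD} are proved in Section \ref{sec:lemmas}. Section \ref{sec:open} mentions some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is any prime power, $\KK$ is the algebraic closure of $\fq$, $n=2m\geq8$, and $Q=q^m$. For $z\in\fQQ=\fqn$ we write
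\[
\bar z=z^Q,\qquad \Tr(z)=z+\bar z,\qquad \N(z)=z\bar z,\qquad z^\sigma=z^{q^s}.
\]
As $\gcd(s,m)=1$, the elements of $\fQ$ fixed by $\sigma$ are those of $\fq$.

\subsection{Curves and character sums}

We use two standard forms of the Riemann hypothesis for curves.

\begin{proposition}[Weil; see {\cite[Chapters 4 and 9]{Rosen}} or {\cite[Section 2]{Wan}}]\label{prop:weil}
Let $D\in\fQ[X]$ have degree $k\geq2$. Let $\Psi$ be a non-trivial character of $(\fQ[X]/(D))^*$ which is trivial on $\fQ^*$, extended by zero to the non-units. Then
\[
\Big|1+\sum_{x\in\fQ}\Psi(X-x)\Big|\leq(k-2)\sqrt Q.
\]
\end{proposition}

Indeed, the sum over $x$ is the linear coefficient of the $L$-function of $\Psi$. This is a polynomial of degree at most $k-1$; one of its inverse roots is $1$, and the others have absolute value at most $\sqrt Q$.

\begin{proposition}[Hasse]\label{prop:hasse}
Let $\mathcal X$ be a non-singular irreducible projective curve over $\KK$ of genus $g\leq1$, and let $\varphi\colon\mathcal X\to\mathcal X$ be an inseparable morphism of degree $q$. Then the number of fixed points of $\varphi$ differs from $q+1$ by at most $2g\sqrt q$.
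\end{proposition}

\begin{proof}
If $g=0$, there are $q+1$ fixed points counted with multiplicity, and they are simple because the differential of $\varphi$ vanishes. If $g=1$, choose an origin and write $\varphi(P)=\psi(P)+P_0$, where $\psi$ is an inseparable isogeny of degree $q$. Then $1-\psi$ is non-zero and separable, so $\varphi$ has $\deg(1-\psi)$ fixed points. Finally, $|\deg(1-\psi)-1-\deg\psi|\leq2\sqrt{\deg\psi}$ by \cite[Lemma V.1.2]{Silverman}.
\end{proof}

\subsection{$q$-polynomials and rank metric codes}

Two codes $\cC,\cC'\subseteq\cL_{n,q}$ are \emph{equivalent} if $\cC'=f_1\circ\cC^{\gamma}\circ f_2$, where $f_1,f_2\in\cL_{n,q}$ are invertible and $\gamma\in\mathrm{Aut}(\fqn)$ acts on the coefficients. The \emph{left} and \emph{right idealisers} of $\cC$ are
\[
L(\cC)=\{h\in\cL_{n,q}\colon h\circ\cC\subseteq\cC\},\qquad R(\cC)=\{h\in\cL_{n,q}\colon \cC\circ h\subseteq\cC\}.
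\]
Their orders are invariant under equivalence.

\begin{proposition}[{\cite[Section 5]{LTZ}}]\label{prop:fields}
The idealisers of an $\fq$-linear $[n\times n,2n,n-1]_q$ code are fields of order at most $q^n$.
\end{proposition}

If $\N(\delta)=1$, then $f_{\delta,s}$ has a kernel of $\fq$-dimension $m$, so $\cC_{\delta,s}$ is not MRD. For the other values of $\delta$ the following is known.

\begin{proposition}[{\cite[Proposition 4.1]{CMPZ}}]\label{prop:almost}
If $\N(\delta)\neq1$, every non-zero element of $\cC_{\delta,s}$ has rank at least $n-2$.
\end{proposition}

\subsection{The finite upper half plane}\label{sec:plane}

We write the cross-ratio on $\PP^1(\KK)$ as
\[
[z,z';w,w']=\frac{(z-w)(z'-w')}{(z-w')(z'-w)}.
\]
It is invariant under $\PGL(2,\KK)$, and
\[
[z,z';w,w']=[w,w';z,z']=[z',z;w',w],\qquad [0,\infty;w,w']=w/w'.
\]

The group $G=\PGL(2,Q)$ acts transitively on the \emph{finite upper half plane} $\cH=\fQQ\setminus\fQ$ by fractional linear maps. For $z,w\in\cH$ put
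\[
\rho(z,w)=[z,\bar z;w,\bar w]=\frac{\N(z-w)}{\N(z-\bar w)}\in\fQ\cup\{\infty\}.
\]
The function $\rho$ is symmetric and $G$-invariant.

Fix $\theta\in\cH$. With respect to the basis $(\theta,1)^{\top},(\bar\theta,1)^{\top}$ of $\fQQ^2$, the elements of $\mathrm{GL}(2,Q)$ are the matrices
\[
h_{u,v}=\begin{pmatrix}u&\bar v\\ v&\bar u\end{pmatrix},\qquad u,v\in\fQQ,\quad \N(u)\neq\N(v).
\]
The stabilizer $T$ of $\theta$ in $G$ consists of the classes of the matrices $h_{t,0}$, with $t\in\fQQ^*/\fQ^*$. It has order $Q+1$.

\begin{lemma}\label{lem:orbits}
We have $\rho(\theta,h_{u,v}\theta)=\N(v)/\N(u)$. The orbits of $G$ on $\cH\times\cH$ are the $Q$ sets $\rho^{-1}(\alpha)$ with $\alpha\in(\fQ\cup\{\infty\})\setminus\{1\}$. If $\alpha\notin\{0,1,\infty\}$, exactly $Q+1$ points $w\in\cH$ satisfy $\rho(\theta,w)=\alpha$.
\end{lemma}

\begin{proof}
The point $w=h_{u,v}\theta=(u\theta+v\bar\theta)/(u+v)$ satisfies $(w-\theta)/(w-\bar\theta)=-v/u$. This gives the formula. It also shows that $w\mapsto v/u$ is a bijection from $\cH$ to the set of elements of $\fQQ\cup\{\infty\}$ whose norm is not $1$. The matrix $h_{t,0}$ multiplies $v/u$ by $\bar t/t$, which runs over all elements of norm $1$. Hence the orbits of $T$ on $\cH$ are the level sets of $\rho(\theta,\cdot)$, and the claims follow.
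\end{proof}

\subsection{A counting problem attached to $\cC_{\delta,s}$}

For $\alpha\in\fQ\setminus\{0,1\}$ define
\[
M_s(\alpha)=\#\{z\in\cH\colon\rho(z,z^\sigma)=\alpha\}.
\]
The next statement is a quantitative form of \cite[Theorem 3.3]{PZZ}.

\begin{proposition}\label{prop:count}
Let $\delta\in\fqn^*$ and $\alpha=\N(\delta)\neq1$. The number of codewords of rank $n-2$ in $\cC_{\delta,s}$ is
\[
(q^n-1)\cdot\frac{Q-1}{q-1}\cdot\frac{M_s(\alpha)}{q^3-q}.
\]
In particular, $\cC_{\delta,s}$ is MRD if and only if $M_s(\alpha)=0$.
\end{proposition}

\begin{proof}
Let $f=f_{\delta,s}$, which is injective because $\alpha\neq1$. We count the pairs $(x,z)\in\fqn^*\times(\fqn\setminus\fq)$ such that $f(zx)=zf(x)$, that is,
\begin{equation}\label{eq:pairs}
(z^\sigma-z)\,x^\sigma+\delta\,(\bar z^\sigma-z)\,\bar x^\sigma=0.
\end{equation}
If $z\in\fQ\setminus\fq$, this reads $(z^\sigma-z)f(x)=0$ and has no solution $x\neq 0$. If $z\in\cH$, then $z^\sigma-z$ and $\bar z^\sigma-z$ are not both zero. The map $x\mapsto(\bar x/x)^\sigma$ is $(Q-1)$-to-one onto the elements of norm $1$. So \eqref{eq:pairs} has $Q-1$ solutions $x\neq0$ when $\rho(z,z^\sigma)=\alpha$, and none otherwise. Altogether there are $(Q-1)M_s(\alpha)$ pairs.

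On the other hand, $(x,z)$ is counted exactly when $x$ and $zx$ are $\fq$-independent elements of $\ker(f-\lambda\,\mathrm{id})$ for some, necessarily unique, $\lambda\in\fqn$. By Proposition \ref{prop:almost} such a kernel has dimension $2$, so it accounts for $(q^2-1)(q^2-q)=(q-1)(q^3-q)$ pairs. The codewords of rank $n-2$ are the non-zero $\fqn$-multiples of these maps $f-\lambda\,\mathrm{id}$.
\end{proof}

\section{Characterization of MRD codes $\cC_{\delta,s}\subseteq\cL_{n,q}$}\label{sec:MRD}

We now estimate $M_s(\alpha)$, first in a way that settles all $n\geq10$, and then more precisely for $n=8$.

\subsection{The case $n\geq10$}

Let $V$ be the complex vector space with orthonormal basis $\{e_z\colon z\in\cH\}$. Define unitary operators on $V$ by
\[
U_g\,e_z=e_{gz}\quad(g\in G),\qquad S\,e_z=e_{z^\sigma}.
\]
For $\alpha\in(\fQ\cup\{\infty\})\setminus\{1\}$, let $A_\alpha$ be the matrix whose $(z,w)$-entry is $1$ if $\rho(z,w)=\alpha$ and $0$ otherwise. Letting $\sigma$ act on $G$ entrywise, we have
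\begin{equation}\label{eq:conj}
SU_gS^{-1}=U_{g^\sigma},\qquad SA_\alpha S^{-1}=A_{\alpha^\sigma}.
\end{equation}
Moreover, $M_s(\alpha)=\tr(A_\alpha S)$ for $\alpha\in\fQ\setminus\{0,1\}$.

By Lemma \ref{lem:orbits}, the $Q$ matrices $A_\alpha$ form a basis of the algebra $\cA$ of operators commuting with all $U_g$. They are symmetric, so $\cA$ is commutative. Therefore
\[
V=V_1\oplus\cdots\oplus V_Q,
\]
where the $V_j$ are pairwise non-isomorphic irreducible representations of $G$. The orthogonal projections $E_j$ onto the $V_j$ form a second basis of $\cA$, and we write
\[
A_\alpha=\sum_{j=1}^Q\lambda_j(\alpha)E_j.
\]
We take $V_1$ to be the trivial representation, spanned by $\sum_z e_z$. Then $\lambda_1(\alpha)=Q+1$ for $\alpha\in\fQ\setminus\{0,1\}$.

The next lemma says that the graphs with adjacency matrices $A_\alpha$ are Ramanujan. This is known: see \cite{Terras,Katz93} for $Q$ odd and \cite{Angel,Evans,Katz95} for $Q$ even. Since those sources use different models in the two cases, we give a single proof for all $Q$ in Section \ref{sec:ramanujan}.

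\begin{lemma}\label{lem:ramanujan}
If $\alpha\in\fQ\setminus\{0,1\}$ and $j\neq1$, then $|\lambda_j(\alpha)|\leq2\sqrt Q$.
\end{lemma}

By \eqref{eq:conj}, conjugation by $S$ is an automorphism of $\cA$, so it permutes the primitive idempotents $E_j$. Put
\[
J=\{j\colon SE_jS^{-1}=E_j\},\qquad \tau_j=\tr(E_jS).
\]
Note that $1\in J$ and $\tau_1=1$.

\begin{lemma}\label{lem:twisted}
We have $|J|=q$, $\tau_j=0$ for $j\notin J$, and $\sum_{j\in J}|\tau_j|^2\leq q^3-q$.
\end{lemma}

\begin{proof}
Conjugation by $S$ permutes each of the bases $\{E_j\}$ and $\{A_\alpha\}$ of $\cA$. Its trace on $\cA$ is the number of fixed elements in either basis. It fixes $A_\alpha$ exactly when $\alpha\in(\fq\cup\{\infty\})\setminus\{1\}$, whence $|J|=q$.

If $SE_jS^{-1}=E_k$ with $k\neq j$, then $\tau_j=\tr(E_jSE_j)=\tr(E_jE_kS)=0$.

For $j\in J$, the operator $S$ restricts to a unitary operator $S_j$ of $V_j$. Consider the function $\phi_j(g)=\tr(U_gS|_{V_j})$ on $G$, which is a linear combination of matrix coefficients of $V_j$. By Schur's orthogonality relations, the $\phi_j$ are pairwise orthogonal for the product $\langle\phi,\phi'\rangle=|G|^{-1}\sum_g\phi(g)\overline{\phi'(g)}$, and
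\[
\langle\phi_j,\phi_j\rangle=\frac{\tr(S_jS_j^*)}{\dim V_j}=1.
\]
Let $\mathcal O=\{h(h^\sigma)^{-1}\colon h\in G\}$. The subgroup of $G$ fixed by $\sigma$ is $\PGL(2,q)$, so $|\mathcal O|=|G|/(q^3-q)$. By \eqref{eq:conj} we have $U_{h(h^\sigma)^{-1}}S=U_hSU_h^{-1}$. Hence $\phi_j$ takes the constant value $\tau_j$ on $\mathcal O$. Bessel's inequality for the characteristic function of $\mathcal O$ now gives
\[
\sum_{j\in J}\frac{|\tau_j|^2}{(q^3-q)^2}\leq\frac1{q^3-q}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:large}
For every $\alpha\in\fQ\setminus\{0,1\}$ and every $s$ coprime with $m$,
\[
|M_s(\alpha)-(Q+1)|\leq2\sqrt{Q(q-1)(q^3-q)}<q^{\frac{m+5}2}.
\]
In particular, $M_s(\alpha)>0$ whenever $m\geq5$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:twisted},
\[
M_s(\alpha)=\tr(A_\alpha S)=Q+1+\sum_{j\in J\setminus\{1\}}\lambda_j(\alpha)\tau_j,
\]
and the sum has $q-1$ terms. The first inequality follows from Lemmas \ref{lem:ramanujan} and \ref{lem:twisted} and the Cauchy--Schwarz inequality. The second holds because $4(q-1)\leq q^2$ and $q^3-q<q^3$. If $m\geq5$, then $q^{(m+5)/2}\leq Q$.
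\end{proof}

\subsection{The case $n=8$}

Let $m=4$ and $\alpha\in\mathbb F_{q^4}\setminus\{0,1\}$. Since $\rho$ is symmetric and $\rho(z,\bar w)=1/\rho(z,w)$, we have
\begin{equation}\label{eq:s1}
M_7(\alpha)=M_1(\alpha),\qquad M_3(\alpha)=M_5(\alpha)=M_1(1/\alpha).
\end{equation}
So it suffices to study $s=1$.

Let $\cZ$ be the set of tuples $\zz=(z_i)_{i\in\mathbb Z/8\mathbb Z}$ of points of $\PP^1(\KK)$ satisfying, for every $i$, the condition
\begin{equation}\tag{$\mathrm C_i$}
z_i,z_{i+4},z_{i+1},z_{i+5}\mbox{ are pairwise distinct and }[z_i,z_{i+4};z_{i+1},z_{i+5}]=\alpha^{q^i}.
\end{equation}
The conditions $(\mathrm C_i)$ and $(\mathrm C_{i+4})$ coincide. The group $\Gamma=\PGL(2,\KK)$ acts on $\cZ$, and the action is free because each tuple has at least three distinct entries. Define a map $F\colon\cZ\to\cZ$ by $F(\zz)_i=z_{i-1}^q$. Then $F(g\zz)=g^{(q)}F(\zz)$ for $g\in\Gamma$, where $g^{(q)}$ is obtained by raising the entries of $g$ to the $q$-th power. Thus $F$ maps $\Gamma$-orbits to $\Gamma$-orbits.

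\begin{lemma}\label{lem:lang}
The fixed points of $F$ are the tuples $(z^{q^i})_i$ with $z\in\cH$ and $\rho(z,z^q)=\alpha$. The number of $\Gamma$-orbits in $\cZ$ preserved by $F$ is $M_1(\alpha)/(q^3-q)$.
\end{lemma}

\begin{proof}
A tuple fixed by $F$ has the form $(z^{q^i})_i$ with $z\in\PP^1(\mathbb F_{q^8})$. For a tuple of this form all the conditions $(\mathrm C_i)$ follow from $(\mathrm C_0)$, which says that $z\in\cH$ and $\rho(z,z^q)=\alpha$.

Every fixed point lies in a preserved orbit. Conversely, suppose that $F(\zz)=h\zz$ with $h\in\Gamma$. Then $g\zz$ is fixed by $F$ if and only if $h=(g^{(q)})^{-1}g$. By Lang's theorem \cite{Lang}, the map $g\mapsto(g^{(q)})^{-1}g$ is surjective on the connected group $\Gamma$. Its fibres are cosets of $\PGL(2,q)$, so the orbit of $\zz$ contains exactly $q^3-q$ fixed points.
\end{proof}

To describe the orbits, write $(a,b,c,d)=(\alpha,\alpha^q,\alpha^{q^2},\alpha^{q^3})$. None of these elements is $0$ or $1$. Put
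\[
\ell(X,Y)=XY-X-Y+a,\qquad \kappa=\frac{(1-a)(1-b)(1-d)}{1-c}\neq0.
\]
Expanding both products gives
\[
\ell(X,bY)\,\ell(dX,Y)-\ell(X,Y)\,\ell(dX,bY)=(1-a)(1-b)(1-d)XY.
\]
Hence the two expressions
\begin{equation}\label{eq:Phi}
\Phi(X,Y):=\ell(X,Y)\,\ell(dX,bY)+\kappa XY=\ell(X,bY)\,\ell(dX,Y)+c\kappa XY
\end{equation}
agree. Explicitly,
\begin{equation}\label{eq:expanded}
\begin{split}
\Phi={}&bdX^2Y^2-d(1+b)X^2Y-b(1+d)XY^2+dX^2+bY^2\\
&+(abd+a+b+d+\kappa)XY-a(1+d)X-a(1+b)Y+a^2.
\end{split}
\end{equation}
Let $\cE^\circ=\{(x,y)\in\KK^*\times\KK^*\colon\Phi(x,y)=0\}$. By \eqref{eq:Phi}, none of $\ell(x,y)$, $\ell(dx,by)$, $\ell(x,by)$, $\ell(dx,y)$ vanishes on $\cE^\circ$.

\begin{lemma}\label{lem:quotient}
The functions $x=[z_0,z_4;z_3,z_5]$ and $y=[z_1,z_5;z_6,z_4]$ give a bijection from the set of $\Gamma$-orbits in $\cZ$ onto $\cE^\circ$. Under this bijection $F$ becomes the morphism
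\begin{equation}\label{eq:phi}
\varphi\colon\cE^\circ\to\cE^\circ,\qquad(x,y)\mapsto\left(\Big(\frac{\ell(dx,by)}{\ell(x,by)}\Big)^q,\ x^{-q}\right).
\end{equation}
\end{lemma}

\begin{proof}
Each orbit has exactly one element with $z_0=0$, $z_4=\infty$ and $z_5=1$. For a tuple normalized in this way, $(\mathrm C_0)$ means that $z_1=a$. Condition $(\mathrm C_3)$ means that $z_3=x$ and $z_7=dx$ for some $x\in\KK^*$. The involution $\mu(w)=(w-a)/(w-1)$ maps $z_1,z_5,z_4$ to $0,\infty,1$. So $(\mathrm C_1)$ means that $z_6=\mu(y)$ and $z_2=\mu(by)$ for some $y\in\KK^*$. Thus
\begin{equation}\label{eq:normal}
(z_0,\ldots,z_7)=\big(0,\ a,\ \mu(by),\ x,\ \infty,\ 1,\ \mu(y),\ dx\big),
\end{equation}
and $x,y$ are the cross-ratios in the statement.

It remains to impose $(\mathrm C_2)$. We already have $z_2\neq z_6$ and $z_3\neq z_7$. The polynomial $\ell(X,Y)$ is the determinant of the homogeneous coordinates $(X,1)$ and $(Y-a,Y-1)$ of the points $X$ and $\mu(Y)$. Hence $(\mathrm C_2)$ holds if and only if
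\[
\frac{\ell(x,by)\,\ell(dx,y)}{\ell(dx,by)\,\ell(x,y)}=c
\]
with all four factors non-zero. By \eqref{eq:Phi}, this is equivalent to $\Phi(x,y)=0$.

Finally, the coordinates of the orbit of $F(\zz)$ are $[z_7,z_3;z_2,z_4]^q$ and $[z_0,z_4;z_5,z_3]^q$. Substituting \eqref{eq:normal} gives \eqref{eq:phi}.
\end{proof}

The exceptional role of $\alpha=-1$ comes from the next lemma, which is proved in Section \ref{sec:irreducible}. When $q$ is even, its hypothesis follows from $\alpha\neq1$.

\begin{lemma}\label{lem:irreducible}
If $\alpha\neq-1$, then $\Phi$ is irreducible in $\KK[X,Y]$.
\end{lemma}

\begin{theorem}\label{th:eight}
Let $m=4$, $s\in\{1,3,5,7\}$ and $\alpha\in\mathbb F_{q^4}\setminus\{0,1\}$. If $\alpha=-1$, then $M_s(\alpha)=0$. Otherwise,
\[
\left|\frac{M_s(\alpha)}{q^3-q}-(q+1)\right|\leq2\sqrt q,
\]
and in particular $M_s(\alpha)>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:s1} we may assume that $s=1$.

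Let $\alpha=-1$, so that $q$ is odd. Then $\kappa=4$ and $\Phi=(X^2-1)(Y^2-1)$. By \eqref{eq:normal}, every $\zz\in\cZ$ satisfies $z_3\in\{z_1,z_5\}$ or $z_6\in\{z_4,z_0\}$. For a fixed point $(z^{q^i})_i$ of $F$ this gives $z^{q^2}=z$, which is impossible for $z\in\cH$. So $M_1(-1)=0$; this recovers \cite[Theorem 7.2]{CMPZ}.

Let $\alpha\neq-1$. By Lemma \ref{lem:irreducible}, the closure $\cE$ of $\cE^\circ$ in $\PP^1\times\PP^1$ is an irreducible curve of bidegree $(2,2)$, so it has arithmetic genus $1$. Thus either $\cE$ is non-singular of genus $1$, or it is rational with exactly one singular point, a node or a cusp. Let $\pi\colon\tilde\cE\to\cE$ be the normalization. The map $\varphi$ induces a morphism $\tilde\varphi\colon\tilde\cE\to\tilde\cE$ such that $\pi\circ\tilde\varphi=\varphi\circ\pi$ on $\pi^{-1}(\cE^\circ)$.

Both coordinate functions $x,y\colon\tilde\cE\to\PP^1$ have degree $2$, and $y\circ\tilde\varphi=x^{-q}$. Hence $\tilde\varphi$ has degree $q$. It is inseparable, because $x\circ\tilde\varphi$ and $y\circ\tilde\varphi$ are $q$-th powers. So Proposition \ref{prop:hasse} applies to $\tilde\varphi$.

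Every fixed point $P$ of $\tilde\varphi$ lies over $\cE^\circ$. Indeed, $y(P)=x(P)^{-q}$, so otherwise $\pi(P)$ would be $(0,\infty)$ or $(\infty,0)$. Neither point is on $\cE$, since the monomials $Y^2$ and $X^2$ have non-zero coefficients in \eqref{eq:expanded}.

Let $\omega$ be the number of fixed points of $\varphi$. By Lemmas \ref{lem:lang} and \ref{lem:quotient}, $\omega=M_1(\alpha)/(q^3-q)$. If $\cE$ is non-singular, then $\varphi$ and $\tilde\varphi$ have the same fixed points, and $|\omega-(q+1)|\leq2\sqrt q$. If $\cE$ has a singular point $P_0$, then $\tilde\varphi$ has $q+1$ fixed points. Those not lying over $P_0$ correspond bijectively to the fixed points of $\varphi$ other than $P_0$. At most two points lie over $P_0$, and if one of them is fixed then so is $P_0$. So $|\omega-(q+1)|\leq1$ in this case. In both cases $\omega\geq(\sqrt q-1)^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
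Let $\alpha=\delta^{1+q^m}$. If $\alpha=1$ the code is not MRD; this covers the case in which $q$ is even and $\alpha=-1$. If $\alpha\neq1$, put $\omega=M_s(\alpha)/(q^3-q)$ and combine Proposition \ref{prop:count} with Theorem \ref{th:large} for $n\geq10$, or with Theorem \ref{th:eight} for $n=8$.
\end{proof}

\section{Idealisers and equivalences}\label{sec:equiv}

This section proves Theorem \ref{th:ideal}. For $i\in\mathbb Z/m\mathbb Z$ let $W_i=\langle x^{q^i},x^{q^{m+i}}\rangle_{\fqn}$. Then $\cL_{n,q}=\bigoplus_iW_i$, and $W_i$ consists of the maps $g$ such that $g(\xi x)=\xi^{q^i}g(x)$ for all $\xi\in\fQ$.

The following reduction is essentially a special case of the standard form of Longobardi and Zanella \cite{LZ}. We include a short proof.

\begin{proposition}\label{prop:standard}
Let $\cC\subseteq\cL_{n,q}$ be an $\fq$-linear $[n\times n,2n,n-1]_q$ code with $|L(\cC)|=q^n$ and $|R(\cC)|=q^m$. Then $\cC$ is equivalent to $\cC_{\delta,s}$ for some $\delta\in\fqn^*$ and some $s$ coprime with $m$ such that $1\leq s\leq m/2$.
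\end{proposition}

\begin{proof}
Both idealisers are fields by Proposition \ref{prop:fields}. Passing from $\cC$ to $f_1\circ\cC\circ f_2$ conjugates them independently. By the Skolem--Noether theorem we may therefore assume that $L(\cC)=\{\lambda x\colon\lambda\in\fqn\}$ and $R(\cC)=\{\xi x\colon\xi\in\fQ\}$.

Let $\xi$ generate $\fQ$ over $\fq$. The $\fqn$-linear operator $g(x)\mapsto g(\xi x)$ of $\cL_{n,q}$ is diagonalizable with eigenspaces $W_i$, and it preserves $\cC$. Hence $\cC=\langle g,h\rangle_{\fqn}$ with $g\in W_i$ and $h\in W_j$. After interchanging $g$ and $h$ if necessary, $j-i\equiv s\pmod m$ with $0\leq s\leq m/2$. The kernel of $g$ is an $\fQ$-subspace of $\fq$-dimension at most $1$, so $g$ is invertible. Then $\cC\circ g^{-1}=\langle x,f\rangle_{\fqn}$, where $f=h\circ g^{-1}\in W_s$.

The non-zero codeword $f(x)-f(1)x$ vanishes on $\mathbb F_{q^{\gcd(s,m)}}$, so $\gcd(s,m)=1$. If $f$ were a monomial, the right idealiser would contain $\lambda x$ for all $\lambda\in\fqn$, against the hypothesis. Thus $f$ is a multiple of $f_{\delta,s}$ for some $\delta\neq0$.
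\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ideal}]
Let $\cC$ be a code as in the statement. By Proposition \ref{prop:standard} and Theorem \ref{th:main}, we have $n=8$, $q$ is odd, and $\cC$ is equivalent to $\cC_{\delta,1}$ with $\N(\delta)=-1$. For $\lambda\in\mathbb F_{q^8}^*$ we have $\cC_{\delta,1}\circ(\lambda x)=\cC_{\delta',1}$, where $\delta'=\delta(\bar\lambda/\lambda)^q$. Every $\delta'$ of norm $-1$ arises in this way, which proves uniqueness.

Conversely, let $n=8$, $q$ be odd and $\N(\delta)=-1$. Then $\cC=\cC_{\delta,1}$ is MRD. Its idealisers are computed in \cite[Section 4]{TZ}, and can also be found as follows. By Proposition \ref{prop:fields}, $L(\cC)=\{\lambda x\colon\lambda\in\mathbb F_{q^8}\}$, and $R(\cC)$ is a field containing the maps $\xi x$ with $\xi\in\mathbb F_{q^4}$. Any $h\in R(\cC)$ commutes with these maps, so $h\in W_0$. Also $h=x\circ h\in\cC$, so $h=\lambda x$ for some $\lambda$. Finally, $f_{\delta,1}(\lambda x)\in\cC$ forces $\bar\lambda=\lambda$. Hence $|R(\cC)|=q^4$.
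\end{proof}

\section{Proof of Lemmas \ref{lem:ramanujan} and \ref{lem:irreducible}}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:ramanujan}}\label{sec:ramanujan}

We first recall the character table of $G$; see \cite[Section 6]{BH}. Let $R$ be one of the $\fQ$-algebras $\fQ\times\fQ$ and $\fQQ$, with trace $\Tr_R$ and norm $\N_R$ over $\fQ$. For a character $\nu$ of $R^*/\fQ^*$ and a non-scalar matrix $h\in\mathrm{GL}(2,Q)$, put
\[
\Theta_{R,\nu}(h)=\sum_{\substack{r\in R\\ \Tr_R(r)=\tr(h),\ \N_R(r)=\det(h)}}\nu(r).
\]
This defines a function on $G\setminus\{1\}$. The irreducible characters of $G$ are real-valued, and each of them is one of the following:
\begin{itemize}
\item[(i)] the trivial character;
\item[(ii)] the Steinberg character, that is, the permutation character on $\PP^1(\fQ)$ minus the trivial one;
\item[(iii)] for $Q$ odd, the quadratic character $\varepsilon$ of the determinant;
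\item[(iv)] a character which, for some $R$ and some non-trivial $\nu$, agrees on $G\setminus\{1\}$ with $\Theta_{R,\nu}$ (principal series), with $-\Theta_{R,\nu}$ (cuspidal), or with $\Theta_{R,\nu}-\varepsilon$ (the Steinberg character times $\varepsilon$, for $Q$ odd).
\end{itemize}

\subsubsection{The eigenvalue as a sum over a conic}
Let $\chi$ be the character of $V_j$, where $j\neq1$. By Frobenius reciprocity, $V_j$ has a non-zero $T$-fixed vector. The group $T$ is transitive on $\PP^1(\fQ)$, and $\varepsilon$ is non-trivial on $T$ because $\det h_{t,0}=\N(t)$. So $\chi$ is of type (iv).

Choose $v\in\fQQ$ with $\N(v)=\alpha$, and let $w=h_{1,v}\theta$. The entries of
\[
E_j=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(g)U_g
\]
depend only on $\rho$. The diagonal ones equal $\chi(1)/|\cH|=(Q+1)\chi(1)/|G|$. The $(\theta,\theta)$-entry of $A_\alpha E_j$ is $Q+1$ times the $(w,\theta)$-entry of $E_j$. So the identity $A_\alpha E_j=\lambda_j(\alpha)E_j$ gives
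\[
\lambda_j(\alpha)=\sum_{g\theta=w}\chi(g)=\sum_{t\in\fQQ^*/\fQ^*}\chi(h_{t,tv}).
\]
The matrix $h_{t,tv}$ is not scalar, and it has trace $\Tr(t)$ and determinant $(1-\alpha)\N(t)$. The sum of $\varepsilon$ over a coset of $T$ is zero. Therefore
\begin{equation}\label{eq:conicsum}
\pm\lambda_j(\alpha)=\sum_{(t:r)\in\mathcal Q(\fQ)}\nu(r)
\end{equation}
for some $R$ and some non-trivial $\nu$, where $\mathcal Q$ is the curve
\[
\Tr(t)=\Tr_R(r),\qquad(1-\alpha)\N(t)=\N_R(r)
\]
in the $3$-dimensional projective space of the $\fQ$-vector space $\fQQ\oplus R$. Here we use that every $\fQ$-rational point of $\mathcal Q$ has $t\neq0$, and hence $r\in R^*$, since the only element of $R$ with zero trace and zero norm is $0$.

Over $\KK$ there are coordinates $(t_1:t_2:r_1:r_2)$, given by the $\fQ$-algebra homomorphisms from $\fQQ$ and $R$ to $\KK$, in which
\[
\mathcal Q\colon\quad t_1+t_2=r_1+r_2,\qquad(1-\alpha)t_1t_2=r_1r_2.
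\]
The quadric is non-singular because $\alpha\neq1$, and the plane is not tangent to it because $\alpha\neq0$. So $\mathcal Q$ is a non-singular conic. On it, $r_1$ vanishes at $(1:0:0:1)$ and $(0:1:0:1)$, while $r_2$ vanishes at $(1:0:1:0)$ and $(0:1:1:0)$. These four points are distinct.

\subsubsection{Estimate of the sum}
A non-singular conic over $\fQ$ is the isomorphic image of $\PP^1$ under a map given by binary quadratic forms over $\fQ$. Let $X$ be an affine parameter. The $R$-component of this map is a polynomial $r(X)\in R[X]$ of degree at most $2$. Its coefficient $r_\infty$ of $X^2$ is the $R$-component of the rational point with parameter $\infty$, so $r_\infty\in R^*$. Write $r(X)=r_\infty\,p(X)$, with $p$ monic of degree $2$. By \eqref{eq:conicsum},
\[
|\lambda_j(\alpha)|=\Big|1+\sum_{x\in\fQ}\nu(p(x))\Big|.
\]

Let $p_1,p_2\in\KK[X]$ be the images of $p$ under the two homomorphisms $R\to\KK$. Their roots are the parameters of the four points above. Hence $D=p_1p_2\in\fQ[X]$ is squarefree of degree $4$. The natural homomorphism
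\[
\fQ[X]/(D)\longrightarrow B:=R[X]/(p)
\]
is an isomorphism, since after extending scalars to $\KK$ it becomes the Chinese remainder map onto $\KK[X]/(p_1)\times\KK[X]/(p_2)$.

Over each field factor of $R$, the algebra $B$ is either the quadratic extension of that field or a product of two copies of it. So the norm $\N_{B/R}\colon B^*\to R^*$ is surjective, and $\Psi=\nu\circ\N_{B/R}$ is a non-trivial character of $(\fQ[X]/(D))^*$. It is trivial on $\fQ^*$, and $\Psi(X-x)=\nu(p(x))$ for $x\in\fQ$. Proposition \ref{prop:weil} with $k=4$ gives $|\lambda_j(\alpha)|\leq2\sqrt Q$. \qed

\subsection{Proof of Lemma \ref{lem:irreducible}}\label{sec:irreducible}

We have $a\neq-1$, and the $q$-th power map permutes $a,b,c,d$ cyclically. By \eqref{eq:expanded},
\begin{equation}\label{eq:axes}
\Phi(X,0)=(X-a)(dX-a),\qquad \Phi(0,Y)=(Y-a)(bY-a),
\end{equation}
and the leading coefficients of $\Phi$ with respect to $Y$ and to $X$ are, respectively,
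\begin{equation}\label{eq:leading}
b(X-1)(dX-1),\qquad d(Y-1)(bY-1).
\end{equation}

\subsubsection{Factors in one variable}
Suppose that $X-x_0$ divides $\Phi$. By \eqref{eq:axes} and \eqref{eq:leading}, $x_0\in\{a,a/d\}\cap\{1,1/d\}$. As $a\neq1$, there are two cases.
\begin{itemize}
\item $x_0=1$ and $a=d$. Then $a=b=c=d$ and $\kappa=(a-1)^2$. By \eqref{eq:Phi}, $\Phi(1,Y)=(a-1)^2(a+1)Y\neq0$.
\item $x_0=a$ and $ad=1$. Then $c=a$, $b=d=1/a$ and $\kappa=(a-1)^2/a^2$. By \eqref{eq:Phi}, $\Phi(a,Y)=(a-1)^2(a+1)Y/a\neq0$.
\end{itemize}
Both cases are contradictory. The expression for $\Phi$ is unchanged when we interchange $X$ with $Y$ and $b$ with $d$, and the conditions $a=b$ and $ab=1$ are equivalent to $a=d$ and $ad=1$ respectively. So the same argument excludes a factor $Y-y_0$.

\subsubsection{Factors of bidegree $(1,1)$}
If $\Phi$ is reducible, it must now have two factors of bidegree $(1,1)$. Since the coefficient of $X^2Y^2$ is $bd\neq0$, we can write
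\[
\Phi=bd\,(XY-u_1X-v_1Y+w_1)(XY-u_2X-v_2Y+w_2).
\]
Comparison with \eqref{eq:leading} and \eqref{eq:axes} gives
\[
\{u_1,u_2\}=\Big\{1,\frac1b\Big\},\quad\{v_1,v_2\}=\Big\{1,\frac1d\Big\},\quad
\Big\{\frac{w_1}{u_1},\frac{w_2}{u_2}\Big\}=\Big\{a,\frac ad\Big\},\quad
\Big\{\frac{w_1}{v_1},\frac{w_2}{v_2}\Big\}=\Big\{a,\frac ab\Big\},
\]
and the coefficient of $XY$ gives
\begin{equation}\label{eq:middle}
abd+a+b+d+\kappa=bd\,(w_1+w_2+u_1v_2+u_2v_1).
\end{equation}
We may assume that $u_1=1$ and $u_2=1/b$. There are four possibilities for $(v_1,w_1)$.
\begin{itemize}
\item $(v_1,w_1)=(1,a)$. The first factor is $\ell(X,Y)$. By \eqref{eq:Phi} it divides $\kappa XY$, which is impossible because its constant term is not zero.
\item $(v_1,w_1)=(1/d,a/d)$. The first factor is $\ell(dX,Y)/d$. By \eqref{eq:Phi} it divides $c\kappa XY$, which is again impossible.
\item $(v_1,w_1)=(1,a/d)$. Then $a/d\in\{a,a/b\}$, so $b=d$. Hence $c=a$, $\kappa=(1-b)^2$, $v_2=1/b$ and $w_2=a/b$. Equation \eqref{eq:middle} becomes $(a+1)(b^2+1)=2b(a+1)$.
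\item $(v_1,w_1)=(1/d,a)$. Then $ad\in\{a,a/b\}$, so $bd=1$. Hence $ac=1$, $\kappa=a(b+d-2)$, $v_2=1$ and $w_2=a$. Equation \eqref{eq:middle} becomes $(a+1)(b+1/b)=2(a+1)$.
\end{itemize}
In the last two cases we obtain $(a+1)(b-1)^2=0$, contrary to $a\neq-1$ and $b\neq1$. Therefore $\Phi$ is irreducible. \qed

\section{Conclusions and open problems}\label{sec:open}

Together with the results of \cite{Sheekey,BCM,PZ} for $n\leq6$, Theorem \ref{th:main} determines the MRD codes $\cC_{\delta,s}$ for all $q$, $n$, $s$ and $\delta$. Our arguments depend on $\fqn$ being a quadratic extension of $\mathbb F_{q^m}$, and they do not answer the following questions, which go beyond this family.

\begin{enumerate}
\item Fix $r\geq3$. For which $n$ and $q$ is there an $[n\times n,2n,n-1]_q$ code with left idealiser of order $q^n$ and right idealiser of order $q^{n/r}$?
\item Can the classification of scattered binomials $x^{q^i}+\delta x^{q^j}$ begun in \cite{BGGM} be carried out for all $q$ and $n$ when $j-i\not\equiv n/2\pmod n$?
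\end{enumerate}

\end{document}
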